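\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ha}{\widehat{\vk{a}}}
\newcommand{\step}[1]{\smallskip\noindent{\it\underline{#1}}.}

\begin{document}

\title[Vector-valued Gaussian extremes without double sums]{Extremes of threshold-dependent vector-valued Gaussian processes: a proof without double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Consider a family $\vk{X}_u(t)$, $t\in E(u)$, of centered $\R^n$-valued Gaussian processes with independent coordinates, and levels $\vk{m}_u\sim u\vk{1}$. Bai, D\c{e}bicki and Liu found the exact asymptotics of
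$$\pk{\exists_{t\in E(u)}\ \vk{X}_u(t)>\vk{m}_u},\qquad u\to\infty.$$
We give a short, self-contained proof of their theorem, under weaker assumptions. It needs no double sum, no comparison inequality and no approximation by a grid, and it shows along the way that the limiting constants exist and are positive and finite. A simultaneous ruin model serves as an example.

\section{Introduction and Preliminaries}

Let $\vk{X}=(X_1,\dots,X_n)$ be a centered Gaussian process with independent coordinates, and let $\vk{h}$ be a continuous trend. The probability
\begin{equation}\label{trend}
\pk{\exists_{t\in[0,T]}\ \vk{X}(t)+\vk{h}(t)>u\vk{1}}
\end{equation}
arises in risk theory, where it describes the ruin of $n$ companies at the same moment, and in the Gaussian conjunction problem. Dividing $X_i(t)$ by $1-h_i(t)/u$ removes the trend but makes the process depend on $u$. When one point of $[0,T]$ dominates, \eqref{trend} thus leads to
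\begin{equation}\label{piu}
\pi(u):=\pk{\exists_{t\in E(u)}\ \vk{X}_u(t)>\vk{m}_u},
\end{equation}
with $E(u)$ a shrinking interval. The main theorem of Bai, D\c{e}bicki and Liu \cite[Theorem 2.1]{BDL} gives the exact asymptotics of \eqref{piu}. It builds on \cite{DHJT15}, which has no trend; for the scalar case see \cite{BDHJ}.

The proof in \cite{BDL} follows the double-sum method of Pickands and Piterbarg \cite{Pic,Pit}. Gordon's inequality reduces the problem to two perturbed stationary processes. Time is then cut into long blocks, neighbouring and distant pairs of blocks are estimated separately, and limits are taken in the level, the block length and the perturbation. The estimate for distant pairs is imported from \cite{Pit}. For a fixed process with correlated coordinates, D\c{e}bicki, Hashorva and Wang \cite{DHW} dispense with the comparison step but keep the double sum, which is also used in the recent paper \cite{INS}.

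A second route is that of Albin \cite{Alb} and Albin and Choi \cite{AC}, applied to conjunctions in \cite{DHJT14}. It treats stationary processes. One counts last exceedances on a grid, bounds the error made by passing to the grid, and lets the mesh tend to zero. The constant comes out as a limit over meshes, not in the form used in \cite{BDL}.

The proof given here rests on two observations. First, blocks of length one on the local time scale are enough, provided the event is split according to the block that holds the \emph{last} exceedance. This splitting is exact, so there is no Bonferroni correction and no grid error. Up to an error that is small for large $N$, each term is a difference of two ordinary exceedance probabilities, over windows of lengths $N$ and $N-1$. The Pickands constant then appears in its usual form, as a Ces\`aro limit.

Second, after conditioning, we apply the increasing function $\vk{y}\mapsto\sum_i(y_i+2\kappa|y_i|)$, with $\kappa>0$ small, to the $n$ exceedance inequalities. This gives one scalar inequality, \eqref{key} below, from which all the required upper bounds follow by Markov's inequality. In particular, regular variation plays no role.

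Several ingredients are borrowed. The conditioning is that of the classical Pickands lemma \cite{Pic,Pit}, used in \cite{BDL} as well. Counting last exceedances is the idea behind O'Brien's formula \cite{OB} and behind \cite{Alb,AC}. Differences of nested windows, combined with an anticlustering bound like Lemma \ref{local} iii), are familiar from the theory of stationary sequences \cite{Seg,BS}. Our contribution is to apply these devices to whole unit blocks of a non-stationary process, and to get all the bounds from \eqref{key}. Beyond elementary facts, the proof of the theorem quotes only Kolmogorov's tightness criterion.

The theorem is stated in Section 2 and applied to a ruin model in Section 3. Section 4 contains the proofs, and the Appendix a standard chaining argument.

\section{Main Results}

Operations on vectors and inequalities between them act coordinate by coordinate. We write $\|\vk{y}\|=\sum_{i=1}^n|y_i|$, and $\Psi$ for the standard normal tail function.

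Let $E(u)\ni0$ be an interval, open or not, with endpoints $x_1(u)<x_2(u)$. Let $\vk{X}_u(t)$, $t\in E(u)$, be a centered $\R^n$-valued Gaussian process with continuous paths and independent coordinates. Its $i$th coordinate has standard deviation $\sigma_{u,i}(t)>0$ and correlation function $r_{u,i}(s,t)$. In {\bf A1--A4} the limits are taken as $u\to\infty$, for each $1\le i\le n$.

\smallskip
\noindent{\bf A1}: $\sigma_{u,i}(0)\to\sigma_i\in(0,\infty)$.

\noindent{\bf A2}: For some $\lambda_i\ge0$ with $\lambda:=\max_i\lambda_i>0$, and some continuous $f_i:\R\to\R$ with $f_i(0)=0$,
$$\sup_{t\in E(u)}\frac{\bigl|u^2\bigl(\sigma_{u,i}(0)/\sigma_{u,i}(t)-1\bigr)-f_i(u^{\lambda_i}t)\bigr|}{1+|f_i(u^{\lambda_i}t)|}\to0.$$

\noindent{\bf A3}: For some $a_i>0$ and $\alpha_i\in(0,2]$,
$$\sup_{s,t\in E(u),\,s\ne t}\left|\frac{1-r_{u,i}(s,t)}{a_i|s-t|^{\alpha_i}}-1\right|\to0.$$

\noindent{\bf A4}: For $k=1,2$ we have $x_k(u)\to0$ and $u^\lambda x_k(u)\to x_k\in[-\infty,\infty]$, where $x_1<x_2$. If $\lambda_i<\lambda$, then $u^{\lambda_i}x_k(u)\to0$.

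\smallskip
Intervals such as $[x_1,x_2]$ are understood as subsets of $\R$. Put
$$\alpha=\min_i\alpha_i,\qquad g_i(x)=\frac{f_i(x)}{\sigma_i^2}\,\mathbb{I}_{\{\lambda_i=\lambda\}},\qquad
\widehat a_i=\frac{a_i}{\sigma_i^2}\,\mathbb{I}_{\{\alpha_i=\alpha,\ \lambda\le2/\alpha\}}.$$

\noindent{\bf A5}: If $[x_1,x_2]$ is unbounded, then, as $|x|\to\infty$ in $[x_1,x_2]$,
$$\liminf\frac{\sum_ig_i(x)}{\|\vk{g}(x)\|}>0\qquad\text{and}\qquad\frac{\|\vk{g}(x)\|}{\ln|x|}\to\infty.$$

Let the coordinates of $\vk{B}_\alpha$ be independent fractional Brownian motions on $\R$ with variance $|s|^\alpha$. For an interval $I$, a vector $\vk{a}\ge\vk{0}$ and a continuous function $\vk{f}$, the Piterbarg and Pickands constants are
$$\PP^{\vk{f}}_{\alpha,\vk{a}}(I)=\int_{\R^n}e^{\sum_iw_i}\,
\pk{\exists_{s\in I}\ \sqrt{2\vk{a}}\,\vk{B}_\alpha(s)-\vk{a}|s|^\alpha-\vk{f}(s)>\vk{w}}d\vk{w},
\qquad
\HH_{\alpha,\vk{a}}=\lim_{S\to\infty}\frac{\PP^{\vk{0}}_{\alpha,\vk{a}}[0,S]}{S}.$$
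By monotone convergence, $\PP^{\vk{f}}_{\alpha,\vk{a}}(I)=\lim_{S\to\infty}\PP^{\vk{f}}_{\alpha,\vk{a}}(I\cap[-S,S])$.

\begin{theo}\label{main}
Assume {\bf A1--A5} and let $\vk{m}_u/u\to\vk{1}$. Then, as $u\to\infty$,
$$\pi(u)\sim u^{(\frac2\alpha-\lambda)_+}\prod_{i=1}^n\Psi\left(\frac{m_{u,i}}{\sigma_{u,i}(0)}\right)\times
\begin{cases}
\HH_{\alpha,\ha}\int_{x_1}^{x_2}e^{-\sum_ig_i(x)}dx,&\text{if }\lambda<2/\alpha,\\[3pt]
\PP^{\vk{g}}_{\alpha,\ha}[x_1,x_2],&\text{if }\lambda=2/\alpha,\\[3pt]
\int_{\R^n}e^{\sum_iw_i}\,\mathbb{I}_{\{\exists_{x\in[x_1,x_2]}\,-\vk{g}(x)>\vk{w}\}}\,d\vk{w},&\text{if }\lambda>2/\alpha.
\end{cases}$$
In each case the constant exists and belongs to $(0,\infty)$.
\end{theo}

\begin{remark}
This contains \cite[Theorem 2.1]{BDL}. The conclusion is the same, and the hypotheses differ in two places. There, $x_k(u)$ is regularly varying with index at most $-\lambda$, which implies $x_k(u)\to0$. Also, each $f_i$ with $\lambda_i=\lambda$ is regularly varying at $\pm\infty$ with positive index, which implies the second condition in {\bf A5}.
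\end{remark}

\section{Applications}

Since $E(u)$ may now shrink slowly, a crude bound can suffice outside it. We illustrate this with the simultaneous ruin probability of \cite[Section 3.3]{BDL}. Let
$$U_i(t)=d_iu+c_it-B_i(t),\qquad d_i>0,\quad c_i\in\R,$$
where the $B_i$ are independent fractional Brownian motions with variances $t^{\alpha_i}$, $\alpha_i\in(0,2)$. The value $\alpha_i=2$ is left out because {\bf A3} fails for it in this model.

\begin{prop}\label{ruin}
Let $T>0$, $\alpha=\min_i\alpha_i$, $\widehat a_i=\frac{d_i^2}{2T^{2\alpha_i}}\mathbb{I}_{\{\alpha_i=\alpha\le1\}}$ and $g_i(x)=\frac{\alpha_id_i^2}{2T^{\alpha_i+1}}x$. As $u\to\infty$,
$$\pk{\exists_{t\in[0,T]}\ \vk{U}(t)<\vk{0}}\sim u^{(\frac2\alpha-2)_+}\prod_{i=1}^n\Psi\left(\frac{d_iu+c_iT}{T^{\alpha_i/2}}\right)\times
\begin{cases}
\HH_{\alpha,\ha}\big/\sum_ig_i(1),&\text{if }\alpha<1,\\
\PP^{\vk{g}}_{\alpha,\ha}[0,\infty),&\text{if }\alpha=1,\\
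1,&\text{if }\alpha>1.
\end{cases}$$
\end{prop}

\section{Proofs}

We rescale the problem, give two lemmas, and then prove Theorem \ref{main}. Throughout, $u$ is large and $C$ is a positive constant whose value may change. Neither $C$ nor the meaning of ``large'' in the bounds below depends on $s,t,\vk{w},k,N,R$ or $\gamma$. A constant $C_R$ may depend on $R$.

We may assume that $E(u)$ is compact. Indeed, it is an increasing union of compact intervals containing $0$. One of them carries at least the fraction $1-1/u$ of $\pi(u)$ and has endpoints within $u^{-\lambda-1}$ of those of $E(u)$. Passing to it preserves {\bf A1--A5}.

Put
$$\delta=u^{-\max(\lambda,2/\alpha)},\quad D_u=E(u)/\delta,\quad\theta_u=u^\lambda\delta=u^{-(2/\alpha-\lambda)_+},\quad
b_i=\frac{m_{u,i}}{\sigma_{u,i}(0)}\sim\frac u{\sigma_i},\quad p_u=\prod_i\Psi(b_i).$$
The limit $\theta$ of $\theta_u$ is $0$ if $\lambda<2/\alpha$ and $1$ otherwise. For $s,t\in D_u$ define
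\begin{align*}
\xi_i(t)&=\frac{X_{u,i}(\delta t)}{\sigma_{u,i}(\delta t)},&
g_{u,i}(t)&=b_i^2\left(\frac{\sigma_{u,i}(0)}{\sigma_{u,i}(\delta t)}-1\right),\\
\rho_i(s,t)&=r_{u,i}(\delta s,\delta t),&
v_i(s,t)&=b_i^2\,(1-\rho_i(s,t)).
\end{align*}
For an interval $I\subset\R$ let
$$A(I)=\bigl\{\exists_{t\in I\cap D_u}\ \vk{\xi}(t)>\vk{b}+\vk{g}_u(t)/\vk{b}\bigr\},\qquad Q_u(I)=\pk{A(I)}/p_u.$$
Then $\pi(u)=p_uQ_u(\R)$, so the task is to find the limit of $\theta_uQ_u(\R)$.

By {\bf A1--A4}, uniformly in $s,t\in D_u$,
\begin{equation}\label{unif}
\vk{\rho}(s,t)\to\vk{1},\qquad\|\vk{g}_u(t)-\vk{g}(\theta_ut)\|=o(1)\bigl(1+\|\vk{g}(\theta_ut)\|\bigr).
\end{equation}
Here we used that, if $\lambda_i<\lambda$, then $u^{\lambda_i}E(u)$ shrinks to $0$ and $f_i(0)=0$. Also uniformly,
$$v_i(s,t)=(1+o(1))\,a_i\sigma_i^{-2}u^2|\delta(s-t)|^{\alpha_i}.$$
Since $|\delta(s-t)|\le1$, and $u^2\delta^\alpha\le1$ with equality exactly when $\lambda\le2/\alpha$, it follows that
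\begin{gather}
\|\vk{v}(s,t)\|\le C|s-t|^\alpha,\qquad\vk{v}(s,t)-\ha|s-t|^\alpha\to\vk{0}\ \text{ uniformly for bounded }|s-t|,\label{vup}\\
\|\vk{v}(s,t)\|\ge2\eta|s-t|^\alpha\ \text{ for some constant $\eta>0$, if }\lambda\le2/\alpha.\label{vlow}
\end{gather}

The first lemma is a standard maximal inequality. It is proved in the Appendix.

\begin{lem}\label{chain}
Let $Z$ be a continuous centered real Gaussian process on a compact interval $J\ni0$ of length at most $R$. Suppose that $Z(0)=0$ and $\EE(Z(s)-Z(s'))^2\le L|s-s'|^\alpha$ on $J$. Then, with $K=1/(1-2^{-\alpha/2})$,
$$\EE\exp\Bigl(\gamma\sup_J|Z|\Bigr)\le2^K\exp(2K^2L\gamma^2R^\alpha),\qquad\gamma>0.$$
\end{lem}

The second lemma holds everything we need to know about the process.

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{main}:

\noindent i) For all $t\in\R$, we have $Q_u[t,t+1]\le C/(1+\theta_u^2t^2)$.

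\noindent ii) Let $\theta_ut_u\to x\in\R$. Let $I_u\ni0$ be compact intervals with $t_u+I_u\subset D_u$, whose endpoints converge to those of a compact interval $I$ of positive length. Then
$$Q_u(t_u+I_u)\to\PP^{\vk{g}(x+\theta\,\cdot)}_{\alpha,\ha}(I).$$

\noindent iii) If $\lambda<2/\alpha$, there are numbers $\varepsilon_N\to0$, not depending on $u$, such that
$$\pk{A[t,t+1]\cap A[t+N,\infty)}\le\varepsilon_N\,p_u,\qquad t\in D_u,\quad N=1,2,\dots$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{local}:}

\step{Conditioning}
Fix $t\in D_u$. The variables $s,s'$ always range over $D_u-t$. The process
$$\vk{Z}(s)=\vk{b}\bigl(\vk{\xi}(t+s)-\vk{\rho}(t,t+s)\vk{\xi}(t)\bigr)$$
is continuous, centered, Gaussian and independent of $\vk{\xi}(t)$. Its coordinates are independent, $\vk{Z}(0)=\vk{0}$, and
\begin{equation}\label{incr}
\EE(Z_i(s)-Z_i(s'))^2=2v_i(t+s,t+s')-b_i^{-2}\bigl(v_i(t,t+s)-v_i(t,t+s')\bigr)^2\le C|s-s'|^\alpha.
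\end{equation}
Lemma \ref{chain}, applied to each coordinate, gives
\begin{equation}\label{mgf}
\EE\exp\Bigl(2\gamma\sup_{|s|\le R}\|\vk{Z}(s)\|\Bigr)\le C\exp(C\gamma^2R^\alpha),\qquad\gamma,R>0.
\end{equation}
Given $\vk{\xi}(t)=\vk{b}-\vk{w}/\vk{b}$, the event $A(t+I)$ becomes
\begin{equation}\label{Aw}
A_{\vk{w}}(I)=\bigl\{\exists_{s\in I}\ \ \vk{\rho}(t,t+s)\vk{w}<\vk{Z}(s)-\vk{v}(t,t+s)-\vk{g}_u(t+s)\bigr\}.
\end{equation}
Integrating against the density of $\vk{\xi}(t)$, we get for any intervals $I,J$
\begin{equation}\label{cond}
\frac{\pk{A(t+I)\cap A(t+J)}}{p_u}=\int_{\R^n}\chi_u(\vk{w})\,e^{\sum_iw_i}\,\pk{A_{\vk{w}}(I)\cap A_{\vk{w}}(J)}d\vk{w},
\end{equation}
where
$$\chi_u(\vk{w})=\prod_i\frac{e^{-b_i^2/2}}{\sqrt{2\pi}\,b_i\Psi(b_i)}\,e^{-w_i^2/(2b_i^2)}$$
is at most $2$ and tends to $1$ pointwise. For $J=I$ the left side of \eqref{cond} is $Q_u(t+I)$.

\step{A scalar inequality}
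By {\bf A5} and the continuity of $\vk{g}$, there is $\kappa\in(0,1/4]$ such that
\begin{equation}\label{cone}
\sum_ig_i(x)\ge4\kappa\|\vk{g}(x)\|-C,\qquad\kappa\|\vk{g}(x)\|\ge\ln(1+x^2)-C
\end{equation}
on $[x_1-1,x_2+1]$. This interval contains $\theta_uD_u=u^\lambda E(u)$. The function
$$\phi(\vk{y})=\sum_iy_i+2\kappa\|\vk{y}\|$$
is subadditive and increasing in each coordinate, and $|\phi(\vk{y})-\phi(\vk{y}')|\le2\|\vk{y}-\vk{y}'\|$. With the arguments as in \eqref{Aw} and $x=\theta_u(t+s)$, we deduce from \eqref{unif}, \eqref{cone} and $\vk{v}\ge\vk{0}$ that
\begin{align*}
\phi(\vk{\rho}\vk{w})&\ge\phi(\vk{w})-\kappa\|\vk{w}\|=\textstyle\sum_iw_i+\kappa\|\vk{w}\|,\\
\phi(-\vk{v})&=-(1-2\kappa)\|\vk{v}\|\le-\tfrac12\|\vk{v}\|,\\
\phi(-\vk{g}_u)&\le\phi(-\vk{g}(x))+\kappa(1+\|\vk{g}(x)\|)\le C-\kappa\|\vk{g}(x)\|\le C-\ln(1+x^2).
\end{align*}
Now apply $\phi$ to both sides of the inequality in \eqref{Aw}. On $A_{\vk{w}}(I)$ there is $s\in I$ with
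\begin{equation}\label{key}
\sum_iw_i+\kappa\|\vk{w}\|+\tfrac12\|\vk{v}(t,t+s)\|+\ln\bigl(1+\theta_u^2(t+s)^2\bigr)\le2\|\vk{Z}(s)\|+C.
\end{equation}

\step{Proof of i)}
The function $\ln(1+x^2)$ is $1$-Lipschitz and $\theta_u\le1$. So for $|s|\le R$ the logarithm in \eqref{key} is at least $\ln(1+\theta_u^2t^2)-R$. Drop the term with $\vk{v}$, exponentiate, and use Markov's inequality and \eqref{mgf} with $\gamma=1$. This gives
\begin{equation}\label{dom}
e^{\sum_iw_i}\,\pk{A_{\vk{w}}[-R,R]}\le\frac{C_R\,e^{-\kappa\|\vk{w}\|}}{1+\theta_u^2t^2}.
\end{equation}
By \eqref{cond}, $Q_u[t-1,t+1]\le C/(1+\theta_u^2t^2)$ for $t\in D_u$. A unit interval either misses $D_u$ or lies in $[t-1,t+1]$ for some $t\in D_u$. By the same Lipschitz property, i) follows.

\step{Proof of ii)}
Take $t=t_u$, and let $\psi_u$ be the increasing affine map of $I$ onto $I_u$. It tends to the identity uniformly. By \eqref{vup}, \eqref{incr} and $\vk{Z}(0)=\vk{0}$, the covariances of $\vk{Z}\circ\psi_u$ converge to those of $\sqrt{2\ha}\,\vk{B}_\alpha$.

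Kolmogorov's criterion \cite[Theorem 12.3]{Bil} says that continuous processes $Y_u$ on $I$ form a tight family if they are tight at one point and $\EE|Y_u(s)-Y_u(s')|^p\le C|s-s'|^2$ for some $p>0$. By \eqref{incr} it applies to $Z_i\circ\psi_u$ with $p=4/\alpha$. Hence $\vk{Z}\circ\psi_u$ converges in law to $\sqrt{2\ha}\,\vk{B}_\alpha$ in $C(I,\R^n)$.

By \eqref{unif} and \eqref{vup}, the three deterministic terms in \eqref{Aw}, evaluated at $\psi_u(s)$, converge uniformly on $I$ to $\vk{w}$, $\ha|s|^\alpha$ and $\vk{g}(x+\theta s)$. Put
$$M(\vk{w})=\max_{s\in I}\min_i\Bigl(\sqrt{2\widehat a_i}\,B_{\alpha,i}(s)-\widehat a_i|s|^\alpha-g_i(x+\theta s)-w_i\Bigr).$$
By the continuous mapping theorem, $\pk{A_{\vk{w}}(I_u)}\to\pk{M(\vk{w})>0}$ unless $M(\vk{w})$ has an atom at $0$. Since $M(\vk{w}+y\vk{1})=M(\vk{w})-y$, each line parallel to $\vk{1}$ contains at most countably many exceptional $\vk{w}$, so these form a null set. By \eqref{dom}, dominated convergence applies in \eqref{cond} and gives ii).

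\step{Proof of iii)}
Let $k\ge1$. This time keep the term with $\vk{v}$ in \eqref{key} and drop the logarithm. By \eqref{vlow}, on $A_{\vk{w}}[k,k+1]$ we have
$$2\sup_{|s|\le2k}\|\vk{Z}(s)\|\ge\eta k^\alpha-\|\vk{w}\|-C.$$
Markov's inequality and \eqref{mgf} give, for $0<\gamma\le1$,
$$\pk{A_{\vk{w}}[k,k+1]}\le C\exp\bigl(\|\vk{w}\|-(\gamma\eta-C\gamma^2)k^\alpha\bigr).$$
Fix $\gamma$ so small that $\gamma\eta-C\gamma^2>0$, and sum over $k\ge N$. Then $\pk{A_{\vk{w}}[N,\infty)}\le\beta_Ne^{\|\vk{w}\|}$, where $\beta_N$ is the tail of a convergent series. By \eqref{cond} and \eqref{dom}, iii) holds with
$$\varepsilon_N=C\int_{\R^n}\min\bigl(e^{-\kappa\|\vk{w}\|},\,\beta_Ne^{2\|\vk{w}\|}\bigr)d\vk{w},$$
which tends to $0$ by dominated convergence. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}

\step{$\diamond$ Case $\lambda<2/\alpha$}
Put
$$q_u(t)=Q_u[t,\infty)-Q_u[t+1,\infty)=\pk{A[t,t+1]\setminus A[t+1,\infty)}/p_u.$$
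Since $D_u$ is bounded, the sum of $q_u$ over the integers telescopes:
\begin{equation}\label{tele}
\theta_uQ_u(\R)=\theta_u\sum_{k\in\mathbb{Z}}q_u(k)=\int_\R q_u(\lfloor x/\theta_u\rfloor)\,dx.
\end{equation}
By Lemma \ref{local} i), the integrand is at most $C/(1+x^2)$. For $x\notin[x_1,x_2]$ it is eventually $0$.

Now fix $x\in(x_1,x_2)$ and any $t=t_u$ with $\theta_ut\to x$. Write $G=e^{-\sum_ig_i(x)}$ and $H(S)=\PP^{\vk{0}}_{\alpha,\ha}[0,S]$. For each integer $N\ge2$, eventually $[t,t+N]\subset D_u$. We have
$$Q_u[t,t+N]-Q_u[t+1,t+N]=\pk{A[t,t+1]\setminus A[t+1,t+N]}/p_u.$$
The event here contains the one defining $q_u(t)$, and their difference lies in $A[t,t+1]\cap A[t+N,\infty)$. So Lemma \ref{local} iii) gives
$$0\le Q_u[t,t+N]-Q_u[t+1,t+N]-q_u(t)\le\varepsilon_N.$$
Apply Lemma \ref{local} ii) at $t$ and at $t+1$. As $\theta=0$, the drift is the constant $\vk{g}(x)$, and a translation of $\vk{w}$ turns it into the factor $G$. Hence every limit point $\ell$ of the bounded family $q_u(t)$ satisfies
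$$0\le G\bigl(H(N)-H(N-1)\bigr)-\ell\le\varepsilon_N\qquad\text{for all }N\ge2.$$
Thus $H(N)-H(N-1)\to\ell/G$. Taking Ces\`aro means and using that $H$ is nondecreasing, we get $H(S)/S\to\ell/G$. Therefore $\HH_{\alpha,\ha}$ exists and is finite, and
\begin{equation}\label{qlim}
q_u(t)\to G\,\HH_{\alpha,\ha}.
\end{equation}
Dominated convergence in \eqref{tele} now yields
$$\theta_uQ_u(\R)\to\HH_{\alpha,\ha}\int_{x_1}^{x_2}e^{-\sum_ig_i(x)}dx,$$
and the integral is finite by \eqref{cone}.

It remains to see that $\HH_{\alpha,\ha}>0$. By Lemma \ref{local} iii),
$$\sum_{j=0}^{N-1}q_u(t+j)=\pk{A[t,\infty)\setminus A[t+N,\infty)}/p_u\ge Q_u[t,t+1]-\varepsilon_N.$$
Since \eqref{qlim} applies to each $t+j$, this gives $NG\,\HH_{\alpha,\ha}\ge GH(1)-\varepsilon_N$. Taking $s=0$ in the definition of $H$ shows that $H(1)\ge1$, so the right side is positive for large $N$.

\step{$\diamond$ Case $\lambda\ge2/\alpha$}
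Here $\theta_u=1$. Summing Lemma \ref{local} i) over unit intervals gives
$$Q_u(\R)\le C,\qquad0\le Q_u(\R)-Q_u[-N,N]\le C/N.$$
By Lemma \ref{local} ii) with $t_u=0$ and $I_u=D_u\cap[-N,N]$,
$$Q_u[-N,N]\to\PP^{\vk{g}}_{\alpha,\ha}\bigl([x_1,x_2]\cap[-N,N]\bigr).$$
Letting $N\to\infty$, we obtain $Q_u(\R)\to\PP^{\vk{g}}_{\alpha,\ha}[x_1,x_2]\le C$. The limit is at least $1$, because $0\in[x_1,x_2]$ and $\vk{g}(0)=\vk{0}$. If $\lambda>2/\alpha$, then $\ha=\vk{0}$ and the limit is the third constant in the theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{ruin}:}
Ruin during $[T-u^{-1/2},T]$ is the event in \eqref{piu} with
$$X_{u,i}(t)=\frac{uB_i(T-t)}{d_iu+c_i(T-t)},\qquad E(u)=[0,u^{-1/2}],\qquad\vk{m}_u=u\vk{1}.$$
Here $\sigma_i=T^{\alpha_i/2}/d_i$ and, uniformly on $E(u)$,
\begin{align*}
\frac{\sigma_{u,i}(0)}{\sigma_{u,i}(t)}&=\Bigl(1-\frac tT\Bigr)^{-\alpha_i/2}\Bigl(1-\frac{c_it}{d_iu+c_iT}\Bigr)=1+(1+o(1))\frac{\alpha_it}{2T},\\
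1-r_{u,i}(s,t)&=\frac{|s-t|^{\alpha_i}-\bigl((T-s)^{\alpha_i/2}-(T-t)^{\alpha_i/2}\bigr)^2}{2\bigl((T-s)(T-t)\bigr)^{\alpha_i/2}}=(1+o(1))\frac{|s-t|^{\alpha_i}}{2T^{\alpha_i}}.
\end{align*}
So {\bf A1--A5} hold with $\lambda_i=2$, $f_i(x)=\alpha_ix/(2T)$, $a_i=1/(2T^{\alpha_i})$ and $[x_1,x_2]=[0,\infty)$. Theorem \ref{main} gives the stated expression, whose logarithm is $-\sum_id_i^2u^2/(2T^{\alpha_i})+O(u)$.

The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that a continuous centered Gaussian process $Y$ on a compact interval satisfies $\pk{\sup Y>\EE\sup Y+y}\le\exp(-y^2/(2\sup\operatorname{Var}Y))$ for $y>0$. By this and independence, ruin before time $T-u^{-1/2}$ has probability at most
$$\prod_i\exp\left(-\frac{(d_iu-C)^2}{2(T-u^{-1/2})^{\alpha_i}}\right)\le\exp\left(-\sum_i\frac{d_i^2u^2}{2T^{\alpha_i}}-\frac{u^{3/2}}C\right),$$
which is negligible. \hfill$\Box$

\section{Appendix}

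\noindent{\bf Proof of Lemma \ref{chain}:}
For $j\ge0$, divide $J$ into $2^j$ equal intervals, and let $M_j$ be the largest absolute increment of $Z$ across one of them. Every dyadic point of $J$ is reached from the left endpoint with at most one step of each level. By continuity and $Z(0)=0$, it follows that $\sup_J|Z|\le2\sum_jM_j$.

The weights $\omega_j=2^{-j\alpha/2}/K$ satisfy $\sum_j\omega_j=1$ and $\sum_j(j+1)\omega_j=K$. Each $M_j$ is the maximum of $2^{j+1}$ centered Gaussian variables with variances at most $LR^\alpha K^2\omega_j^2$. Bounding a maximum of exponentials by their sum, we get
$$\EE e^{2\gamma M_j/\omega_j}\le2^{j+1}\exp(2K^2L\gamma^2R^\alpha).$$
H\"older's inequality and monotone convergence then give
$$\EE e^{2\gamma\sum_jM_j}\le\prod_j\bigl(\EE e^{2\gamma M_j/\omega_j}\bigr)^{\omega_j}\le2^K\exp(2K^2L\gamma^2R^\alpha),$$
as required. \hfill$\Box$

\end{document}
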